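# Magnetic Hysteresis from Incoherent Quantum Transitions: A Controlled Theory for Quantum Annealers of Any Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum annealers display magnetic hysteresis in rings of thousands of qubits. The existing explanation combines Landau-Zener transitions with phenomenological domain-wall kinetics. It has fitted parameters, has been simulated for up to six spins, and fails at weak transverse field. Here we derive the weak-field dynamics from the Hamiltonian. We consider the transverse field Ising model on any graph of bounded degree, with each qubit coupled at arbitrary strength to its own Gaussian bath. We prove a kinetic equation whose error bound is independent of the number of qubits. For a cold ring we solve it in closed form, obtaining the magnetization and kink density along a whole branch of the loop. The proposed Landau-Zener law for the kink density holds only for fast sweeps. Slow sweeps follow power laws that change at the Toulouse point of an Ohmic bath. Finally, we prove that cold incoherent tunneling cannot give a ferromagnet a negative susceptibility, whereas coherent ringing and hot classical noise both can.

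## I. Introduction

A hysteresis loop records the competition between a swept field and the processes that reverse a magnet. In molecular magnets, steps in the loop revealed that those processes include resonant quantum tunneling [1]. Programmable annealers now allow similar measurements on interacting lattices with a tunable tunneling amplitude [2].

Barrows *et al.* [3] measured such loops on Ising rings of up to 4,906 qubits. They modeled them by alternating short unitary steps with a semiclassical update of the domain walls. They proposed that $\ln(1-n_d)$ is proportional to the inverse sweep rate, where $n_d$ is the maximum kink density, and attributed dips in the magnetization to quantum memory. Their update rule is heuristic and has two fitted parameters. Their simulations diagonalize a $2^N\times2^N$ matrix at every step, and disagree with the data at the two weakest transverse fields. Related work treats bubble nucleation under a ramp [4], its observation on an annealer [5], and loops caused by the control lines [6].

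At weak transverse field, the natural description is incoherent tunneling at the golden-rule rate [7–9]. This approximation has been applied to multiqubit annealing [10], and its white-noise version to Rydberg lattices [11]. Rigorous results at arbitrary bath coupling are available for a single spin [12]. Controlled master equations for many spins expand instead in the bath coupling [13–15], and most of their error bounds grow with system size. Ref. [15] addresses the thermodynamic limit, again at weak coupling. We know of no derivation that is both uniform in size and nonperturbative in a bath with memory.

In this work we give such a derivation and use it to calculate the loop. The golden-rule rate and the method used to solve the resulting classical ring [16] are known. The new results are the size-independent proof that this rate governs the many-body quantum dynamics, and its consequences for hysteresis.

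Section II defines the model and Section III states the kinetic equation. Section IV solves the ring. Section V treats scaling laws and negative susceptibility, and Section VI discusses the limits of the theory. Proofs are in the appendices.

## II. Quantum Annealers and the Open Transverse Field Ising Model

We place $N$ qubits on a graph of maximum degree $D$ and set $\hbar=k_B=1$. With Pauli operators $X_j,Z_j$, the Hamiltonian is

$$
\mathcal H(t)=E(Z,t)-\Gamma\sum_jX_j+\sum_jZ_jB_j+\mathcal H_B,\qquad
E(\sigma,t)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j-\sum_jh_j(t)\sigma_j. \tag{1}
$$

The $B_j$ belong to independent, identical, stationary Gaussian baths and represent flux noise. Their correlation function $C(t)=\langle B_j(t)B_j(0)\rangle$ is continuous. We measure time in units of its decay time and assume only

$$
|C(t)|\le c\,(1+|t|)^{-p}\quad(p>1),\qquad \kappa\equiv4\int_0^\infty\operatorname{Re}C(t)\,dt>0. \tag{2}
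$$

The constant $c$ need not be small. At $t=0$ the qubits are in a configuration $\sigma^0$, and each bath has relaxed to its qubit with $\Gamma$ switched off. Equivalently, the free field $B_j(t)$ has mean $2\sigma_j^0\int_t^\infty\operatorname{Im}C$.

The bath enters our results through

$$
q(u)=\kappa u-4\int_0^\infty\min(u,r)\,C(r)\,dr,\qquad
P(\varepsilon)=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\varepsilon u-q(u)}du. \tag{3}
$$

The line shape $P$ is the usual probability density for emitting energy $\varepsilon$ into the bath [8]. To see that it is a probability density, write $C(t)=\int\tilde C(\omega)e^{-i\omega t}d\omega$ with $\tilde C\ge0$. Then

$$
q(u)=-4iu\int_0^\infty\operatorname{Im}C+4\int\tilde C(\omega)\,\frac{1-i\omega u-e^{-i\omega u}}{\omega^2}\,d\omega, \tag{4}
$$

which is the Lévy-Khintchine form of a characteristic exponent. We call a bath *cold* when its absorption weight $\delta=\int_{-\infty}^0P$ is small.

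Our main example is the Ohmic bath at temperature $T>0$,

$$
\tilde C(\omega)=\frac\nu4\,\frac{\omega\,e^{-|\omega|/\omega_c}}{1-e^{-\omega/T}}.
$$

Here $\nu=2\alpha$ in the convention of Ref. [7]. Since $\tilde C'$ has bounded variation, Eq. (2) holds with $p=2$, and $\kappa=\pi\nu T$. At $T=0$, Eq. (4) gives $q=\nu\ln(1+i\omega_cu)$, so the line shape is

$$
P_0(\varepsilon)=b\,\varepsilon^{\nu-1}e^{-\varepsilon/\omega_c}\qquad(\varepsilon>0), \tag{5}
$$

with $b$ fixed by normalization. The thermal part of $\tilde C$ is even. It convolves $P_0$ with a centered distribution whose variance vanishes with $T$. Hence $P\to P_0$ in $L^1$ and $\delta\to0$ as $T\to0$.

## III. Nonequilibrium Dynamics from Incoherent Transitions

### A. Challenges and Approach

Reversal takes a time of order $\Gamma^{-2}$, so a finite order of perturbation theory cannot describe it. The perturbation also has norm $N\Gamma$, and the baths remember earlier flips.

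We avoid these difficulties by expanding only in the last few flips and keeping the earlier history exact. Flips far from the observable cancel. The bath memory acts on the earlier history as a bounded non-Hermitian field. Its cost grows more slowly than any exponential in the duration of a coherence, so dephasing overcomes it.

### B. Kinetic Equation

Let $\sigma^j$ be $\sigma$ with spin $j$ reversed. This flip releases the energy

$$
\varepsilon_j(\sigma,t)=-2\sigma_j\Big[h_j(t)+\sum_kJ_{jk}\sigma_k\Big].
$$

For a function $f$ of the spins, define

$$
\mathcal L_tf(\sigma)=\sum_jw_j(\sigma,t)\,[f(\sigma^j)-f(\sigma)],\qquad
w_j=2\Gamma^2\operatorname{Re}\int_0^t\exp\Big[i\int_{t-u}^t\varepsilon_j(\sigma,r)\,dr-q(u)\Big]du. \tag{6}
$$

We write $\langle f\rangle_t$ for the exact quantum expectation of $f(Z)$, and set $\|f\|=\max|f|$ and $\gamma=2-2/p$. Throughout, $K$ denotes constants that depend only on $c,p,\kappa$ and $D$.

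**Theorem 1.** *Let $0<\Gamma\le1$, and let $f$ depend on the spins in a set $A$. For every $N$, all couplings, all field protocols and all $t\ge0$,*

$$
\Big|\frac{d}{dt}\langle f\rangle_t-\langle\mathcal L_tf\rangle_t\Big|\le K|A|^4\|f\|\,\Gamma^{2+\gamma}. \tag{7}
$$

The proof is in Appendix A. The retained term is of order $\Gamma^2$, and the error is of order $\Gamma^3$ for the Ohmic bath. The coefficients $w_j$ keep the dynamical phase and can be negative during a fast sweep.

### C. Markov Limit

For slow sweeps the coefficients become rates. Let $\sigma_t$ be the Markov process that starts at $\sigma^0$ and flips spin $j$ at rate $2\pi\Gamma^2P(\varepsilon_j)$. Let $\bar w(t)$ bound these rates, and put $\Lambda=\int_0^t\bar w$.

**Theorem 2.** *If $|\dot h_j|\le v$, then*

$$
|\langle f\rangle_t-\mathbb Ef(\sigma_t)|\le K|A|^4\|f\|\,e^{(D+1)^4\Lambda}\,\Gamma^2\big(1+vt+\Gamma^\gamma t\big). \tag{8}
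$$

The proof is in Appendix B. From now on we take uniform couplings $J>0$, the all-up initial state, and a uniform field $h=h_0-vt$ swept from $h_0>2J$ to $-h_0$. The Landau-Zener parameter is

$$
\lambda=\pi\Gamma^2/v.
$$

Each local spin pattern has $|\dot\varepsilon_j|=2v$, and $P$ is normalized. Its rate therefore integrates to at most $\lambda$ over the sweep, whatever the bath. This is the sum rule familiar from noisy Landau-Zener transitions [17]. It gives $\Lambda\le2(2D+1)\lambda$.

At fixed $\lambda$, the error in Eq. (8) is thus $O(\Gamma^\gamma)$ over the entire sweep, uniformly in $N$. This covers rings, square lattices and the hardware graphs themselves.

## IV. Hysteresis Loop of the Ring

On a ring we use $\varepsilon=-2h-4J$ as the sweep variable. An up spin can flip through three channels:

| Channel | Move | Rate per unit $\varepsilon$ |
|---|---|---|
| Nucleation | ↑↑↑ → ↑↓↑ | $a_0=\lambda P(\varepsilon)$ |
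| Growth | ↑↑↓ → ↑↓↓ | $a_1=\lambda P(\varepsilon+4J)$ |
| Annihilation | ↓↑↓ → ↓↓↓ | $a_2=\lambda P(\varepsilon+8J)$ |

All three follow from the same line shape, so no separate wall velocity or annihilation probability is needed. For $\varepsilon\ge0$, define

$$
R(\varepsilon)=\exp\Big[-\int_0^\varepsilon a_0\Big],\qquad
U(\varepsilon)=\exp\Big[-2(1-R(\varepsilon))-2\int_0^\varepsilon a_1(1-R)\Big], \tag{9}
$$

$$
n(\varepsilon)=2\int_0^\varepsilon\big[a_0R+a_2(1-R)\big](z)\;U(z)\,e^{-\int_z^\varepsilon a_2}\,dz,\qquad m=2U+n-1. \tag{10}
$$

For $\varepsilon<0$, set $m=1$ and $n=0$.

**Theorem 3.** *On a ring of $N\ge4$ qubits, the exact magnetization and kink density differ from $m$ and $n$, throughout the sweep, by at most*

$$
K_1\Gamma^\gamma+K_2\Big[\delta+\frac{(4\lambda)^{N-3}}{(N-3)!}\Big]. \tag{11}
$$

*Here $K_1$ depends on the bath, $h_0$ and $\lambda$, while $K_2$ depends only on $\lambda$.*

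The proof is in Appendix C. The ascending branch from the all-down state is the mirror image. Reversal begins at $|h|=2J$, and finite-size corrections vanish faster than exponentially. The transverse field and sweep rate enter only through $\lambda$, so loops with equal $\Gamma^2/v$ and equal $J$ and bath collapse onto one curve.

## V. Domain Wall Scaling and Negative Susceptibility

### A. Kink Density and Coercive Field

Let $n_d$ be the maximum of $n$, and let $h_c$ be the field at which $m=0$.

**Corollary.** *For every line shape,*

$$
-\ln(1-n_d)\le2\,(1-e^{-\lambda}). \tag{12}
$$

*For the cold Ohmic line shape (5), the following hold as $\lambda\to\infty$.*

*(a) If $\nu<1$, then $n_d\to1-e^{-2}$, and $|h_c|-2J$ is of exact order $\lambda^{-1}$.*

*(b) If $\nu>1$, set*

$$
\varepsilon_\lambda=\Big[\frac{\nu(\nu+1)}{2b\,P_0(4J)\,\lambda^2}\Big]^{1/(\nu+1)},\qquad n_\lambda=\frac{b\lambda\varepsilon_\lambda^\nu}{\nu}.
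$$

*Then $m(s\varepsilon_\lambda)\to2e^{-s^{\nu+1}}-1$, and*

$$
|h_c|-2J\simeq\tfrac12(\ln2)^{1/(\nu+1)}\varepsilon_\lambda\propto v^{2/(\nu+1)},\qquad
n_d\simeq2n_\lambda\Big[\frac{\nu}{e(\nu+1)}\Big]^{\nu/(\nu+1)}\propto v^{(\nu-1)/(\nu+1)}. \tag{13}
$$

For small $\lambda$, Eq. (10) gives $n=2\lambda\int_0^\varepsilon P+O(\lambda^2)$. A sweep across the whole line of a cold bath therefore has $-\ln(1-n_d)\simeq2\pi\Gamma^2/v$. This derives the linear law of Ref. [3] and fixes its slope.

Equation (12) shows that the law cannot continue to slow sweeps. A nucleated spin removes its neighbors from the nucleation channel, and $1-e^{-2}$ is the resulting jamming value of Flory [18]. Beyond the Toulouse point $\nu=1$, growth outruns nucleation and slower sweeps produce *fewer* kinks.

### B. Negative Susceptibility

In this subsection $m$ is the exact quantum magnetization. A dip is an interval over which $m$ rises while $h$ falls.

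**Theorem 4.**

*(a) On any ferromagnetic graph as above, at fixed $\lambda$, the height of a dip is at most $K_1\Gamma^\gamma+K_2\delta$, with the constants now also depending on $D$. The second term can be omitted if $P$ is nondecreasing over the energies met in the sweep.*

*(b) On a ring, fix $v$ and let $y_0=(h_0+2J)/\sqrt v\ge2$. Suppose that $8(9+\ln y_0)\int_0^\infty|C|\le\sqrt v$. Then, at $h=-2J-\tfrac12\sqrt{5\pi v}$ and uniformly in $N$,*

$$
dm/dh\le-\Gamma^2v^{-3/2}+O(\Gamma^{2+\gamma}).
$$

*(c) There is a classical noise satisfying Eq. (2) for which all large rings have a dip whose height stays bounded away from zero as $\Gamma\to0$ at fixed $\lambda$.*

The proof is in Appendix D. Part (b) is the ringing of a Landau-Zener transition [19], which survives here in the infinite dissipative ring. Part (c) shows that a dip need not involve coherence, even without frustration. Part (a) excludes such a mechanism for a cold bath.

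## VI. Discussion

We have replaced a fitted few-spin model by a derivation that holds at any size, with error bounds and a closed-form loop. In the Markov limit, tunneling sets the rates but the measured spins follow a classical stochastic process. A one-dimensional loop is therefore not in itself evidence of many-body coherence.

The sum rule also gives a test of the model. At any temperature, each of the three channels has integrated rate at most $\lambda$, so $m\ge1-6\lambda$ in the Markov limit. At the weakest field of Ref. [3], $J/\Gamma\approx5\times10^3$. Taking $J/2\pi\sim10$ GHz and a sweep of about $20J$ in $4\,\mu$s gives $\lambda\sim10^{-3}$, yet full reversal was reported. If the Markov limit applies there, no bath satisfying Eq. (2) can explain that reversal. An ingredient outside Eq. (1), such as a field-dependent $\Gamma$, would be needed.

Our bounds are useful when $\Gamma$ is small on the scales of the bath. The constants are not optimized and can be large for slow noise. The Ohmic exponents take $\Gamma\to0$ and $N\to\infty$ first, then $T\to0$, then $\lambda\to\infty$. We do not treat the strongest transverse fields of Ref. [3] or the readout quench, and we have not fitted data. A quantitative account of the dips observed at those fields remains open.

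## Appendix A: Derivation of the kinetic equation

For finite $N$ the transverse term is bounded, so its Dyson series converges. Averaging over the baths gives the Feynman-Vernon sum [20] for the reduced density matrix $\rho_t(x,y)$.

The sum runs over forward and backward spin paths $x(s),y(s)$ that equal $\sigma^0$ for $s\le0$. Each forward flip carries $i\Gamma\,ds$ and each backward flip carries $-i\Gamma\,ds$. The remaining weight is $e^{-i\int_0^t[E(x)-E(y)]}\prod_jF_j$, where

$$
F_j=\exp\Big\{-\int_0^tds\,[x_j(s)-y_j(s)]\int_{-\infty}^sdr\,\big[C(s-r)x_j(r)-C(s-r)^*y_j(r)\big]\Big\}. \tag{A1}
$$

Put $M(u)=\int_0^\infty\min(u,r)|C(r)|\,dr$. Equation (2) gives $M(u)=o(u)$, and Eq. (3) gives $\operatorname{Re}q\ge\kappa u-4M$. Hence

$$
e^{-\operatorname{Re}q(u)+4M(u)}\le Ke^{-\kappa u/2}. \tag{A2}
$$

### 1. Tilted states

A *tilt* $\theta$ is a collection of integrable complex functions $\theta_j^\pm(r)$. Define $\rho_t^\theta$ by inserting $\exp\sum_j\int_{-\infty}^t(\theta_j^+x_j+\theta_j^-y_j)\,dr$ in the path sum. Write $\|\theta\|_t=\sum_j\int_{-\infty}^t(|\theta_j^+|+|\theta_j^-|)$.

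**Lemma 1.** *In trace norm, $\|\rho_t^\theta-\rho_t\|_1\le e^{\|\theta\|_t}-1$. In particular, $\|\rho_t^\theta\|_1\le e^{\|\theta\|_t}$.*

*Proof.* At positive times the tilt adds $\sum_j(\theta_j^+Z_j\varrho+\theta_j^-\varrho Z_j)$ to the equation of motion for the joint state $\varrho$ of qubits and baths. At negative times it contributes a scalar factor. Expand both in powers of $\theta$ about the full unitary evolution. Since $\|Z_j\|=1$, the term of order $k$ has trace norm at most $\|\theta\|_t^k/k!$. The partial trace does not increase this norm. ∎

### 2. The last flip

Let $\emptyset\ne S\subseteq A$, and let $x^S$ be $x$ with the spins in $S$ reversed. An *$S$-flip on $A$* is an operator

$$
O=\sum_{x:\;x|_S=\eta}g(x)\,|x^S\rangle\langle x|,
$$

where $\eta$ is a fixed pattern and $g$ depends only on the spins in $A$. Let $\theta$ be supported on sites of $A$.

Every pair of paths contributing to $\operatorname{Tr}O\rho_t^\theta$ contains a flip, because the initial state is diagonal. Let $t-u$ be the time of the last flip, on any site of either path. Afterwards the paths equal $x$ and $x^S$.

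For $j\notin S$, this final interval contributes nothing to Eq. (A1). For $j\in S$, the region $r>t-u$ contributes $e^{-\operatorname{Re}q(u)}$. The region $r<t-u$ contributes a tilt of the earlier history,

$$
\vartheta_j^+(r)=-2\eta_j\int_{t-u}^tC(s-r)\,ds,\qquad\vartheta_j^-=-(\vartheta_j^+)^*. \tag{A3}
$$

Its norm satisfies $\|\vartheta\|_{t-u}\le4|S|M(u)$. Summing over the site and path of the last flip gives the exact identity

$$
\operatorname{Tr}O\rho_t^\theta=i\Gamma\int_0^tdu\,e^{-|S|\operatorname{Re}q(u)}\sum_k\operatorname{Tr}\big([O_u,X_k]\,\rho_{t-u}^{\theta+\vartheta}\big). \tag{A4}
$$

Here $O_u$ is $O$ with $g(x)$ multiplied by the Ising phase and the tilt factor accumulated during $[t-u,t]$. It acts only on $A'$, the union of $A$ and the neighbors of $S$. All terms with $k\notin A'$ therefore vanish, which removes the dependence on $N$. Moreover,

$$
\|O_u\|\,e^{\|\theta+\vartheta\|_{t-u}}\le\|O\|\,e^{\|\theta\|_t+4|S|M(u)}. \tag{A5}
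$$

**Lemma 2.** *For $1\le|S|\le3$,*

$$
|\operatorname{Tr}O\rho_t^\theta|\le K\Gamma|A|\,\|O\|\,e^{\|\theta\|_t}.
$$

*For $|S|=2$, the factor $\Gamma|A|$ can be replaced by $\Gamma^2|A|^2$.*

*Proof.* For the first bound, apply Lemma 1 to the at most $|A|+3D$ terms of Eq. (A4), and use Eqs. (A5) and (A2).

If $|S|=2$, each commutator is a sum of two flip operators on $A'$. Each has norm at most $2\|O_u\|$ and flips one or three spins. Applying the first bound to them, in place of Lemma 1, gives the second. ∎

### 3. Removing the tilt

**Lemma 3.** *Let $G$ be diagonal and supported on $A$. Let $\theta$ be supported on one site $j\in A$, and put $\Theta=\int_{-\infty}^s(\theta_j^++\theta_j^-)$. For $0\le s\le t$ and $L>0$,*

$$
\big|\operatorname{Tr}G\rho_s^\theta-\operatorname{Tr}Ge^{\Theta Z_j}\rho_t\big|\le K\|G\|\,e^{\|\theta\|_s}\big[|A|^2\Gamma^2(L+t-s)+\|\theta\|_{s-L}\big].
$$

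*Proof.* Put $\Theta_r=\int_r^s(\theta_j^++\theta_j^-)$, and define

$$
\Phi(r)=\operatorname{Tr}Ge^{\Theta_rZ_j}\rho_r^\theta,\qquad\Psi(r)=\operatorname{Tr}Ge^{\Theta Z_j}\rho_r.
$$

We must compare $\Phi(s)$ with $\Psi(t)$. Diagonal operators commute with all of $\mathcal H$ except the transverse term, and the tilt cancels the derivative of $\Theta_r$. Thus

$$
\Phi'(r)=i\Gamma\sum_{k\in A}\operatorname{Tr}\big([Ge^{\Theta_rZ_j},X_k]\,\rho_r^\theta\big).
$$

Lemma 2 bounds this by $K\Gamma^2|A|^2\|G\|e^{\|\theta\|_s}$. The same bound holds for $\Psi'$.

Follow both functions back to $r=\max(0,s-L)$. If $r=0$, they agree, because the initial state has a definite $Z_j$. Otherwise Lemma 1 gives

$$
|\Phi(r)-\Psi(r)|\le2\|G\|e^{|\Theta_r|}\big(e^{\|\theta\|_r}-1\big)\le2\|G\|e^{\|\theta\|_s}\|\theta\|_r .\qquad∎
$$

### 4. Proof of Theorem 1

Write $\nabla_jf(\sigma)=f(\sigma^j)-f(\sigma)$. The exact equation of motion is

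$$
\frac d{dt}\langle f\rangle_t=-i\Gamma\sum_{j\in A}\sum_\sigma\nabla_jf(\sigma)\,\rho_t(\sigma^j,\sigma).
$$

For each $j$, split the sum according to $\eta=-\sigma_j$, and apply Eq. (A4) with $S=\{j\}$ and $\theta=0$.

In the terms with $k\ne j$, the commutator flips two spins. By Lemma 2 and Eq. (A2), their total is at most $K\Gamma^4|A|^4\|f\|$.

In the term $k=j$, the commutator is diagonal. Apply Lemma 3 with $s=t-u$ and $L=\Gamma^{-2/p}$. Equations (2) and (A3) give $\|\vartheta\|_{s-L}\le KuL^{1-p}$, and $L^{1-p}=\Gamma^2L=\Gamma^\gamma$. After integration over $u$ with Eq. (A2), the total error is at most $K\Gamma^{2+\gamma}|A|^3\|f\|$. The integrated tilt is

$$
\Theta=-4i\eta\int_0^\infty\min(u,r)\operatorname{Im}C(r)\,dr=i\eta\operatorname{Im}q(u).
$$

With $\varphi_j(\sigma)=\int_{t-u}^t\varepsilon_j(\sigma,r)\,dr$, what remains is

$$
\Gamma^2\sum_{j,\sigma}\int_0^tdu\;\nabla_jf(\sigma)\,e^{i\varphi_j(\sigma)}\big[e^{-q(u)}\rho_t(\sigma,\sigma)-e^{-q(u)^*}\rho_t(\sigma^j,\sigma^j)\big].
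$$

Substitute $\sigma\to\sigma^j$ in the second term. Both $\nabla_jf$ and $\varphi_j$ change sign, so the two terms combine into $\langle\mathcal L_tf\rangle_t$. ∎

## Appendix B: Derivation of the Markov limit

We use the graphical construction of spin systems [21].

**Lemma 4.** *Let $\mathcal M_t$ generate a single-flip process $\sigma_t$ starting at $\sigma^0$. Suppose its rates lie in $[0,\bar w(t)]$ and depend only on a spin and its neighbors. Let $\mu_t$ be probability distributions starting at $\sigma^0$ such that, for every $A$ and every $f$ supported on $A$,*

$$
|\dot\mu_t(f)-\mu_t(\mathcal M_tf)|\le d(t)\,|A|^4\|f\|.
$$

*Then $|\mu_t(f)-\mathbb Ef(\sigma_t)|\le|A|^4\|f\|\,e^{(D+1)^4\Lambda}\int_0^td(s)\,ds$.*

*Proof.* Give each site a Poisson clock of rate $\bar w$. When it rings, flip the spin with probability equal to its rate divided by $\bar w$. This defines a random map $\phi_{s,t}$ from configurations at time $s$ to those at time $t$.

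The function $f\circ\phi_{s,t}$ depends only on a *backward set* $A_s$. Starting from $A_t=A$ and going back in time, each ring inside the set adds at most $D$ sites. For $k\ge1$ we have $k[(k+D)^4-k^4]\le(D+1)^4k^4$, so

$$
\mathbb E|A_s|^4\le|A|^4e^{(D+1)^4\Lambda}.
$$

The function $f_s=\mathbb E\,f\circ\phi_{s,t}$ obeys $\partial_sf_s=-\mathcal M_sf_s$. Therefore

$$
\frac d{ds}\mu_s(f_s)=\mathbb E\big[(\dot\mu_s-\mu_s\mathcal M_s)(f\circ\phi_{s,t})\big].
$$

Its modulus is at most $d(s)\|f\|\,\mathbb E|A_s|^4$. Integrating from $0$ to $t$ proves the lemma. ∎

To prove Theorem 2, note that $|\varphi_j-u\,\varepsilon_j(\sigma,t)|\le vu^2$. Equation (A2) then gives

$$
|w_j-2\pi\Gamma^2P(\varepsilon_j)|\le K\Gamma^2(v+e^{-\kappa t/2}).
$$

By Theorem 1, the diagonal of $\rho_t$ satisfies the hypothesis of Lemma 4 with $d(t)=K\Gamma^2(\Gamma^\gamma+v+e^{-\kappa t/2})$. This gives Eq. (8). ∎

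## Appendix C: Derivation of the loop and its scaling laws

### 1. Proof of Theorem 3

Theorem 2 replaces the quantum dynamics by the Markov process, with error $K_1\Gamma^\gamma$. Next, delete all flips that absorb energy. For each local pattern, the deleted rate integrates to at most $\lambda\delta$. By Lemma 4, the deletion costs at most $K_2\delta$.

In this truncated process nothing moves for $\varepsilon<0$. For $\varepsilon>0$, only the three downward moves occur. This is cooperative sequential adsorption, which we solve by the interval method [16].

Let $U_\ell$ be the probability that $\ell$ given consecutive spins are up. An interior spin of the block flips at rate $a_0$. An end spin flips at rate $a_0$ or $a_1$, according to its outer neighbor. For $2\le\ell\le N-1$,

$$
U_\ell'=-(\ell-2)a_0U_\ell-2a_0U_{\ell+1}-2a_1(U_\ell-U_{\ell+1}). \tag{C1}
$$

Substitution shows that $U_\ell=R^{\ell-2}U$ solves this system with $U_\ell(0)=1$.

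The kink density is $n=2(U_1-U_2)$. It gains two kinks per nucleation and loses two per annihilation. Since $\Pr(\downarrow\uparrow\downarrow)=n/2-U_2+U_3$,

$$
n'=2a_0U_3-a_2\,(n-2U_2+2U_3). \tag{C2}
$$

Solving this linear equation and using $m=2U_1-1$ gives Eq. (10).

Let $\Delta_\ell$ be the difference between the finite-ring probability and $R^{\ell-2}U$. We have $|\Delta_N|\le1$, and Eq. (C1) gives

$$
|\Delta_\ell(\varepsilon)|\le2\int_0^\varepsilon|a_0-a_1|\,|\Delta_{\ell+1}|.
$$

Because $\int|a_0-a_1|\le2\lambda$, iteration yields $|\Delta_\ell|\le(4\lambda)^{N-\ell}/(N-\ell)!$. Equation (C2) transfers this bound to $n$ and $m$. ∎

### 2. Proof of the Corollary

Dropping the loss term in Eq. (C2) gives

$$
n'\le2a_0RU\le-2R'e^{-2(1-R)}.
$$

Hence $n\le1-e^{-2(1-R)}$. Since $R\ge e^{-\lambda}$, Eq. (12) follows.

For the asymptotics, put $g_1=P_0(4J)$ and $g_2=P_0(8J)$. The function $m$ is nonincreasing, since spins only flip down.

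*Case $\nu<1$.* Set $\varepsilon=s/\lambda$ with $s>0$. Then $\int_0^\varepsilon a_0\simeq b\lambda^{1-\nu}s^\nu/\nu\to\infty$. Thus $R\to0$, and the measure $a_0R\,d\varepsilon=-dR$ concentrates at $s=0$. Equations (9) and (10) give

$$
U\to e^{-2-2g_1s},\qquad n\to(1-e^{-2})e^{-g_2s}+2g_2\int_0^se^{-2-2g_1z-g_2(s-z)}dz.
$$

Taking $s$ small and using Eq. (12) shows that $n_d\to1-e^{-2}$. The limit of $m$ tends to $e^{-2}>0$ as $s\to0$ and to $-1$ as $s\to\infty$. The zero of $m$ therefore lies between two fixed positive values of $s$.

*Case $\nu>1$.* Set $\varepsilon=s\varepsilon_\lambda$. Now $n_\lambda\to0$ and $\lambda\varepsilon_\lambda\to\infty$. Uniformly for bounded $s$, we have $(1-R)/n_\lambda\to s^\nu$ and $U\to e^{-s^{\nu+1}}$.

The kernel $a_2(z)e^{-\int_z^\varepsilon a_2}$ in Eq. (10) is an approximate identity of width $O(1/\lambda)\ll\varepsilon_\lambda$. The term containing $a_0$ contributes $O(\varepsilon_\lambda^{\nu-1})=o(n_\lambda)$. Hence

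$$
n/n_\lambda\to2s^\nu e^{-s^{\nu+1}}
$$

uniformly for bounded $s$. This gives the limit of $m$ and the coercive field.

It remains to exclude a larger maximum of $n$ at large $s$. Beyond any fixed $s_1$, the density can increase by at most $2\int a_0RU$. Let $s_*=n_\lambda^{-1/\nu}$, for which $s_*\varepsilon_\lambda\to0$. For $s\le s_*$, we have $1-R\ge c_1n_\lambda s^\nu$, and hence $U\le e^{-c_2s^{\nu+1}}$, with constants $c_i>0$ independent of $\lambda$. The increase is thus at most

$$
c_3n_\lambda\int_{s_1}^\infty s^{\nu-1}e^{-c_2s^{\nu+1}}ds+2e^{-c_2s_*^{\nu+1}}.
$$

After division by $n_\lambda$, this vanishes as $\lambda\to\infty$ and then $s_1\to\infty$. Maximizing $2s^\nu e^{-s^{\nu+1}}$ gives Eq. (13). ∎

## Appendix D: Derivation of the susceptibility results

### 1. Cold or monotone line shapes

We use the standard no-passing argument [22] for the truncated process. Suppose that some spin is the first to flip back up. Its local field was negative when it flipped down. Since then, $h$ has decreased and its neighbors have only flipped down. Its local field is still negative, so the upward flip would absorb energy and is forbidden.

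The truncated process therefore has nonincreasing $m$. Theorem 2 and Lemma 4 give the stated bound, as in Appendix C.

If $P$ is nondecreasing, no truncation is needed. Upward rates increase with $h$ and with the neighboring spins, while downward rates decrease. The process starts above its own copy advanced by any time $s$, and it sees a larger field. The basic coupling [21] preserves this order, so the Markov magnetization is nonincreasing. Theorem 2 completes part (a).

### 2. Coherent ringing

At fixed $v$, Theorem 1 shows that each spin is down with probability $O(\Gamma^2)$. Applying it again to $f=\sigma_j$ gives $\dot m=-2w+O(\Gamma^{2+\gamma})$, where $w$ is the coefficient (6) for the all-up state.

Put $y=(-h-2J)/\sqrt v$ and $\beta(z)=e^{-q((y-z)/\sqrt v)}$. Then

$$
w=\frac{2\Gamma^2}{\sqrt v}\operatorname{Re}\Big[e^{iy^2}\int_{-y_0}^ye^{-iz^2}\beta(z)\,dz\Big].
$$

We have $\beta(y)=1$ and $|\beta|\le1$. Differentiating Eq. (3) gives $|\beta'|\le4v^{-1/2}\int_0^\infty|C|$.

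Let $F(z)=\int_{-\infty}^ze^{-is^2}ds$. Integration by parts gives $|F(z)|\le1/|z|$ for $z<0$ and $|F(z)-\sqrt\pi e^{-i\pi/4}|\le1/z$ for $z>0$. Also $|F|\le3$ on $[-1,2]$. Integrating by parts once more, at $y^2=5\pi/4$, bounds the real part above by

$$
-\sqrt\pi+\frac1y+\frac1{y_0}+(9+\ln y_0)\sup|\beta'|<-\frac14.
$$

Since $dm/dh=-\dot m/v$, part (b) follows.

### 3. Hot classical noise

Take $h_0=3J$ and

$$
C(t)=\tfrac12\mu\,\omega_0^2e^{-\zeta|t|}\cos\omega_0t,\qquad\omega_0=7J.
$$

This satisfies Eq. (2) for $\mu,\zeta>0$. The line shape is even, so each move and its reverse have equal rates.

As $\zeta\to0$, we have $q(u)\to2\mu(1-\cos\omega_0u)$. Thus $P$ converges weakly to point masses $\pi_k$ at $k\omega_0$, with $\pi_0=1-O(\mu)$ and $\pi_{\pm1}=\mu+O(\mu^2)$. A channel then acts only when its energy crosses a multiple of $\omega_0$. The other integrated rates tend to zero and can be discarded by Lemma 4.

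Starting from $\varepsilon=-10J$, the annihilation channel opens at $-8J$ and leaves the all-up state unchanged. Nucleation then opens at $-7J$, growth at $-4J$, and annihilation again at $-J$. These last three stages are reversible unit-rate dynamics of durations $s$, $\lambda\pi_0$ and $s$, where $s=\lambda\pi_1$. The next resonance is at $\varepsilon=0$.

Fix $\lambda$, take $\mu$ small, and consider the infinite chain. During the last stage, $m$ changes at rate $2[\Pr(\downarrow\downarrow\downarrow)-\Pr(\downarrow\uparrow\downarrow)]$.

Consider one nucleation at the origin and one growth step on each side, with no other ring within distance two. This event gives $\Pr(\downarrow\downarrow\downarrow)\ge c_\lambda s$ with $c_\lambda>0$.

In contrast, a single ring during the two short stages produces at most one interval of down spins. The pattern $\downarrow\uparrow\downarrow$ therefore needs two such rings within the backward set. That set has bounded fourth moment, so the pattern has probability $O(s^2)$.

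Consequently $m$ rises by at least $2c_\lambda s^2-O(s^3)>0$ between $h=-J$ and $h=-7J/4$. Fix such a $\mu$, and then a sufficiently small $\zeta$. The backward set is almost surely finite, so the rise persists on all large rings. Theorem 2 transfers it to the quantum dynamics for small $\Gamma$, which proves part (c). ∎
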